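# The Capacity of CP-Free ISAC Signaling Under a Ranging Sidelobe Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract**—OFDM minimizes the average ranging sidelobe among unitary modulations of i.i.d. QAM/PSK symbols. We remove the restriction on the modulation and ask: *How much information can any waveform carry at a prescribed sidelobe level?* We consider the Gaussian channel with signal-to-noise ratio (SNR) $\rho$, and arbitrary codes whose aperiodic integrated sidelobe level ratio is at most $\epsilon$. We determine the capacity in closed form to within $O(\log\log(1/\epsilon))$ nats, uniformly in the SNR. For $\epsilon=\rho^{-\alpha}$, the exact pre-log is $1-\alpha/\sqrt2$ if $\alpha\le1$, and $(1+\alpha-\sqrt{\alpha^2+2\alpha-1})/2$ if $\alpha\ge1$. We also determine the capacity to within a factor $1+o(1)$ as $\epsilon\to0$, uniformly over SNRs bounded away from zero. At every fixed SNR it vanishes as $\frac92(\log\log(1/\epsilon))^2/\log(1/\epsilon)$. In contrast, a cyclic prefix allows zero periodic sidelobes at pre-log $1/2$. The limits are attained by nonlinear modulations built from all-pass filters.

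## I. Introduction

In communication-centric Integrated Sensing and Communications (ISAC), the codeword that carries the data also serves as the radar pulse. Its auto-correlation sidelobes determine how strongly one target masks another. Lowering them restricts the set of codewords and hence costs rate, which is an instance of the deterministic-random tradeoff [2].

Liu *et al.* [1] compared all unitary modulations of i.i.d. symbols. For QAM/PSK with a cyclic prefix (CP), they proved that OFDM minimizes the expected sidelobes of the periodic auto-correlation function (P-ACF). Without a CP, as in long-range sensing, the relevant object is the aperiodic auto-correlation function (A-ACF). There they conjectured that OFDM minimizes the expected integrated sidelobe level, which Xiong *et al.* [3] have since proved. The optimal value is nevertheless large. For kurtosis $\mu_4$, the two-sided sidelobe energy of OFDM tends to $(2\mu_4-1)/3\ge1/3$ times the mainlobe level. Lower levels require coding or nonlinear modulation, a direction left open in [1]. This leads to our question: *What is the best tradeoff between rate and ranging sidelobes over all waveforms?*

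For the P-ACF, the answer is known. An integrated sidelobe constraint is then a kurtosis constraint on the subcarriers, and the capacity has a single-letter form; see Yılmaz, Joudeh and Caire [4], who also review earlier bounds of Geiger *et al.* Periodic peak sidelobe constraints are treated at high SNR in [5].

The A-ACF constraint does not separate in this way. Jing *et al.* [6] showed that for block length at least four, no unitary modulation makes the aperiodic sidelobe ratio a function of the symbol composition. Specific low-sidelobe codebooks are known, notably Huffman sequences [7], which carry at most one bit per sample in their zeros [8], [9]. Volume methods have been applied to the related problem of peak-limited band-limited signals [10], [11]. To our knowledge, neither the pre-log nor the low-sidelobe behavior of the A-ACF-constrained capacity has been determined.

This paper makes the following contributions.

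- We determine this capacity for all SNRs and sidelobe levels, up to a gap that is independent of the SNR and doubly logarithmic in the sidelobe level (Theorem 1). This yields the exact tradeoff between pre-log and sidelobe exponent (Corollary 1).
- We determine the capacity with its leading constant as the sidelobe level vanishes (Theorem 2). In particular, vanishing aperiodic sidelobes force a vanishing rate at every fixed SNR.
- We identify nonlinear signaling schemes that attain these limits.

Sec. II sets up the model. Secs. III and IV treat the high-rate and low-rate cases, Sec. V evaluates the tradeoff, and Sec. VI lists open points. The longer proofs are in the appendices.

*Notations*: Logarithms are natural and $j=\sqrt{-1}$. The open unit disc and the unit circle are $\mathbb D$ and $\mathbb T$. Integrals over $\mathbb T$ use normalized arc length, and $\|\cdot\|$ is the Euclidean or $L^2(\mathbb T)$ norm. The space $\mathcal P_n$ of complex polynomials of degree at most $n$ is identified with the space of their coefficient vectors. We write $P_a(z)=(1-|a|^2)/|z-a|^2$. The letter $c$ denotes a positive absolute constant whose value may change between occurrences.

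## II. System Model

### A. ISAC Signal Model

The transmitter picks a codeword $\mathbf x$ uniformly from a list of nonzero vectors in $\mathbb C^N$. No other structure is assumed. The communication receiver observes
$$\mathbf y=\sqrt\rho\,\mathbf x+\mathbf z,\qquad \mathbf z\sim\mathcal{CN}(\mathbf 0,\mathbf I_N).$$
The sensing receiver knows $\mathbf x$ and applies a matched filter. As in [1], there is no peak power constraint.

### B. Sensing Performance Metric

Let $r_k=\sum_l \bar x_lx_{l+k}$ be the A-ACF. Put $n=N-1$ and $f_{\mathbf x}(z)=\|\mathbf x\|^{-1}\sum_{l=0}^n x_lz^l$. By Parseval's identity, the integrated sidelobe level ratio is
$$\mathrm{ISLR}(\mathbf x)=\sum_{0<|k|<N}\frac{|r_k|^2}{|r_0|^2}=\big\||f_{\mathbf x}|^2-1\big\|^2 .$$
This is the reciprocal of the merit factor of $\mathbf x$.

**Definition 1.** For $0<\epsilon<1$, the capacity $C(\rho,\epsilon)$ is the supremum of the rates, in nats per sample, that are achievable with vanishing average error probability as $N\to\infty$, subject to
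$$\mathbb E\|\mathbf x\|^2\le N,\qquad \mathbb E\,\mathrm{ISLR}(\mathbf x)\le\epsilon .$$
Throughout, $L=\log(1/\epsilon)$.

### C. Reduction to Metric Entropy

Define the set of flat polynomials
$$\mathcal F_n(\epsilon)=\{f\in\mathcal P_n:\ \||f|^2-1\|^2\le\epsilon\}.$$
Let $\underline H(\delta,\epsilon)$ be the lower limit of $n^{-1}\log$ of the largest size of a $\delta$-separated subset of $\mathcal F_n(\epsilon)$. Let $\overline H(\delta,\epsilon)$ be the upper limit of $n^{-1}\log$ of the least number of $L^2$ balls of radius $\delta$ that cover it. By projection, the centers may be taken in $\mathcal P_n$.

**Lemma 1.** *For every $\delta>0$,*
$$\min\{\underline H(\delta,\epsilon/4),\ \rho\delta^2/8\}\le C(\rho,\epsilon)\le\overline H(\delta,3\epsilon)+\log(1+9\rho\delta^2).$$
*If $\rho\delta^2\ge16$, then $C(\rho,\epsilon)\ge\underline H(\delta,\epsilon/4)$.*

*Proof.* Every $f\in\mathcal F_n(\epsilon/4)$ has $1/2\le\|f\|^2\le3/2$, so $\sqrt{N/2}\,f$ satisfies both constraints. A $\delta$-separated set gives received distances of at least $\delta\sqrt{\rho N/2}$. Pairwise error probabilities are then at most $e^{-N\rho\delta^2/8}$, and the union bound gives the lower bound. If $\rho\delta^2\ge16$, an error requires $\|\mathbf z\|^2\ge2N$, an event of vanishing probability.

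Conversely, at least a third of the codewords of an admissible code have energy at most $3N$ and ISLR at most $3\epsilon$. Restricting to them at most triples the error probability. Round $\|\mathbf x\|/\sqrt N$ down to a multiple of $\delta$, and replace $f_{\mathbf x}$ by the center of a covering ball. This gives $\hat{\mathbf x}$ with $\|\mathbf x-\hat{\mathbf x}\|\le3\delta\sqrt N$. Hence
$$I(\mathbf x;\mathbf y)\le H(\hat{\mathbf x})+N\log(1+9\rho\delta^2),$$
and Fano's inequality finishes the proof. ∎

**Remark 1:** The codes in the lower bound satisfy both constraints for every codeword. Our results therefore also hold under codeword-wise constraints.

## III. The High-Rate Case

### A. Main Results

For $\lambda\ge0$, define
$$\Gamma(\lambda,L)=\begin{cases}\dfrac{\lambda+L-\sqrt{L^2+2\lambda L-\lambda^2}}{2},&\lambda\le L,\\[2mm] \lambda-L/\sqrt2,&\lambda\ge L.\end{cases}$$
Put $\psi(\theta)=\sqrt{\theta^2+(1-\theta)^2}-(1-\theta)$. For $\lambda\le L$, differentiation shows that
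$$\Gamma(\lambda,L)=\max_{0\le\theta\le1}\{\theta\lambda-L\psi(\theta)\},\tag{1}$$
with maximizer $\theta^\star=\frac12\big(1-(L-\lambda)/\sqrt{L^2+2\lambda L-\lambda^2}\big)$. For $\lambda\ge L$ we set $\theta^\star=1/2$. The function $\Gamma$ increases in $\lambda$ and is $1$-Lipschitz in each argument.

**Proposition 1.** *For $0<\delta\le1$ and $0<\epsilon<1$,*
$$\underline H(\delta,\epsilon)\ge\Gamma(\log\delta^{-2},L)-c,\qquad \overline H(\delta,\epsilon)\le\Gamma(\log\delta^{-2},L)+c\log(2+L).$$

*Proof.* See Appendices A and B. ∎

**Theorem 1 (Capacity Within an SNR-Independent Gap).** *For all $\rho\ge1$ and $0<\epsilon<1$,*
$$\Gamma(\log\rho,L)-c\ \le\ C(\rho,\epsilon)\ \le\ \Gamma(\log\rho,L)+c\log(2+L).$$

*Proof.* Combine Lemma 1 and Proposition 1, with $\delta^2=16/\rho$ for the lower bound and $\delta^2=1/\rho$ for the upper bound. The remaining cases $\rho<16$ and $\epsilon\ge1/3$ follow from $0\le C\le\log(1+\rho)$. ∎

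Dividing by $\log\rho$ gives the following.

**Corollary 1 (Exact Pre-Log).** *For every $\alpha>0$,*
$$\lim_{\rho\to\infty}\frac{C(\rho,\rho^{-\alpha})}{\log\rho}=\begin{cases}1-\alpha/\sqrt2,&\alpha\le1,\\ \frac12\big(1+\alpha-\sqrt{\alpha^2+2\alpha-1}\big),&\alpha\ge1.\end{cases}$$

**Remark 2:** For the P-ACF, the set $\mathcal F_n(\epsilon)$ is replaced by the set of subcarrier vectors with $N^{-1}\sum_l(|s_l|^2-1)^2\le\epsilon$. This set lies within root-mean-square distance $\sqrt\epsilon$ of the torus $\mathbb T^N$, and it contains a product of annuli of width $\sqrt\epsilon/3$. The argument of Lemma 1 then gives the pre-log $\max\{1-\alpha/2,\,1/2\}$, not counting the CP overhead. With a CP the subcarrier phases are unconstrained. Corollary 1 shows that no such free degrees of freedom exist for the A-ACF.

### B. Optimal Signaling Schemes

Take $k\approx\theta^\star n$, and choose $p\in\mathcal P_k$ and $q\in\mathcal P_{n-k}$ with $pq=1+O(\sqrt\epsilon)$ on $\mathbb T$. The codeword is the coefficient vector of
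$$f(z)=z^{n-k}\,p(z)\,\overline{q(z)},\qquad z\in\mathbb T.\tag{2}$$
Since $|f|=|pq|$, the spectrum is nearly flat. Up to a delay, $f$ approximates the all-pass response $p/\bar p$.

**Remark 3:** The constant $1/\sqrt2$ has the following interpretation, which Appendix A makes rigorous. Damping the $l$-th coefficients of $p$ and $q$ by $r^l$ shrinks the available volume by about $r^{k^2+(n-k)^2}$. If $r^{2M}=\epsilon$, only the first $M$ coefficients of $pq-1$ still have to be cancelled, which costs a further factor of about $r^{M^2}$. The best choice is $M=\sqrt{k^2+(n-k)^2}$. The total factor is then $\epsilon^M$, which equals $\epsilon^{n/\sqrt2}$ at $k=n/2$.

## IV. The Low-Rate Case

### A. Main Results

An additive gap says little when the capacity is small, so this case needs separate estimates. Fix $\rho_0>0$ and put
$$\Lambda=\log(\rho L^3).$$
In this section and in Appendix D, $o(1)$ refers to $\epsilon\to0$, uniformly in $\rho\ge\rho_0$, and constants may depend on $\rho_0$.

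**Proposition 2.** *If $\Lambda\le L^{2/3}$, then*
$$\overline H\Big(\frac{c}{\sqrt{\rho L}},3\epsilon\Big)\le(1+o(1))\frac{\Lambda^2}{2L},\qquad \underline H\Big(\frac{\sqrt8\,\Lambda}{\sqrt{\rho L}},\frac\epsilon4\Big)\ge(1-o(1))\frac{\Lambda^2}{2L}.$$

*Proof.* See Appendix D. ∎

**Theorem 2 (Sharp Asymptotics at Every SNR).** *As $\epsilon\to0$, uniformly in $\rho\ge\rho_0$,*
$$C(\rho,\epsilon)=(1+o(1))\,\Gamma(\log\rho+3\log L,\ L).$$
*In particular, for every fixed $\rho>0$,*
$$C(\rho,\epsilon)\sim\frac92\cdot\frac{(\log\log(1/\epsilon))^2}{\log(1/\epsilon)}.$$

*Proof.* If $\Lambda\le L^{2/3}$, then $\Gamma(\Lambda,L)\sim\Lambda^2/(2L)$, and Lemma 1 and Proposition 2 give the claim. Otherwise $\Gamma(\Lambda,L)\ge L^{1/3}/4$, while Theorem 1 gives $C=\Gamma(\Lambda,L)+O(\log L)$. ∎

The converse also limits any selection of words from a standard constellation.

**Corollary 2.** *Let $\mathcal S$ be a finite constellation and let $\mathbf U_N$ be arbitrary unitary matrices. Then*
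$$\limsup_{N\to\infty}\frac1N\log\#\{\mathbf s\in\mathcal S^N\setminus\{\mathbf 0\}:\mathrm{ISLR}(\mathbf U_N\mathbf s)\le\epsilon\}\le\Big(\frac92+o(1)\Big)\frac{\log^2L}{L}.$$

*Proof.* Use the cover in Proposition 2 with $\rho=1$. The energy $\|\mathbf s\|^2$ takes polynomially many values. Two words of equal energy in the same ball differ in $O(N/L)$ positions. Each ball thus accounts for at most $\exp(O(N\log L/L))$ words. ∎

For single-carrier BPSK, the preprint [12] implies that such words exist for every $\epsilon$ and all large $N$. Corollary 2 shows that their exponential growth rate tends to zero with $\epsilon$.

### B. Optimal Signaling Schemes

The low-rate codes again have the form (2), now with $p=(1+a)^J$. The data select a polynomial $a$ of degree about $n\Lambda/L$, and $J=\lceil L/\Lambda^2\rceil$. The codeword is thus a tapered impulse response of $J$ identical all-pass filters in cascade. The cascade multiplies the information-bearing phase by $J$, as wideband phase modulation does.

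## V. Numerical Results

Table I evaluates Corollary 1 and Remark 2. Its last row is the elementary scheme that superimposes data of relative power of order $\epsilon$ on a fixed impulse.

**Table I.** Pre-log at sidelobe level $\epsilon=\rho^{-\alpha}$.

| $\alpha$ | $1/2$ | $1$ | $2$ | $4$ | $\to\infty$ |
|---|---|---|---|---|---|
| P-ACF capacity | 0.750 | 0.500 | 0.500 | 0.500 | $1/2$ |
| A-ACF capacity | 0.646 | 0.293 | 0.177 | 0.102 | $\sim1/(2\alpha)$ |
| Impulse plus data | 0.500 | 0 | 0 | 0 | 0 |

## VI. Conclusions

We have determined the leading-order tradeoff between rate and aperiodic ranging sidelobes over all waveforms. Nonlinear modulation reaches every positive sidelobe level at a positive rate, but at fixed SNR this rate must vanish with the level.

We do not know whether the term $\log(2+L)$ in Theorem 1 can be replaced by a constant. Our constants are not optimized, and Theorem 2 is not meant as a numerical approximation at moderate $\epsilon$. Efficient encoding, peak power constraints and Doppler sidelobes remain open.

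## Appendix A: Proof of the Lower Bound in Proposition 1

We use Lelong's inequality [13, §15] in the following form. If $\Phi:\mathbb C^n\to\mathbb C^m$ is a proper holomorphic map, then for all $v_0$ and $t>0$,
$$\int_{\|\Phi(v)-\Phi(v_0)\|<t}\det(\Phi'^H\Phi')\,dv\ \ge\ \frac{\pi^nt^{2n}}{n!}.\tag{3}$$

**Lemma 2.** *If moreover $\Phi(0)=0$, then $\int_{\max_i|\Phi_i|\le2}\det(\Phi'^H\Phi')\ge16^{-m}$.*

*Proof.* Apply (3) to $\Psi=(\Phi_i^l)_{1\le i,l\le m}$ with $t^2=m\ge n$. The right side is at least $1$. On $\{\|\Psi\|^2<m\}$ we have $|\Phi_i|\le m^{1/(2m)}\le2$. Also $\Psi'^H\Psi'=\Phi'^H\operatorname{diag}(w_i)\Phi'$, where
$$1\le w_i=\sum_{l=1}^ml^2|\Phi_i|^{2l-2}\le2\Big(\sum_{l=0}^m|\Phi_i|^{2l}\Big)^3 .$$
The AM–GM inequality gives $\prod_iw_i\le16^m$ on this set. By the Cauchy–Binet formula, $\det(\Psi'^H\Psi')\le16^m\det(\Phi'^H\Phi')$. ∎

*1) Volume.* Fix $k$, and put $M=\sqrt{k^2+(n-k)^2}$ and $r=\epsilon^{1/(2M)}$. For $A_1\in\mathcal P_k$ and $A_2\in\mathcal P_{n-k}$ vanishing at $0$, set
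$$p(z)=1+A_1(rz),\qquad q(z)=1+A_2(rz),\qquad E=(pq-1)/\sqrt\epsilon .$$
Let $\Phi(A_1,A_2)\in\mathbb C^{24n}$ list the values of $16A_1$, $16A_2$ and $16E$ at the $8n$-th roots of unity, and let $\mathcal A=\{\max_i|\Phi_i|\le2\}$. By Bernstein's inequality, the supremum on $\mathbb T$ of a polynomial in $\mathcal P_n$ is at most twice its maximum on this grid. Hence $A_1$, $A_2$ and $E$ are bounded by $1/4$ on $\overline{\mathbb D}$ for all pairs in $\mathcal A$.

On $\mathcal A$, the derivative $\mathbf S$ of $(A_1,A_2)\mapsto A_1+A_2+A_1A_2$ has norm at most $2$. The derivative of $E$ is $\mathbf D\mathbf S$ with $\mathbf D=\operatorname{diag}(r^{l-M})_{l=1}^n$. Therefore
$$\det(\Phi'^H\Phi')=(2048n)^n\det(\mathbf I+\mathbf D\mathbf S\mathbf S^H\mathbf D)\le(cn)^n\prod_{1\le l\le M}r^{-2(M-l)}\le(cn)^nr^{-M^2}.$$
Lemma 2 gives $\operatorname{vol}\mathcal A\ge(cn)^{-n}r^{M^2}$. The map $(A_1,A_2)\mapsto(p,q)$ multiplies volumes by $r^{M^2+n}$, and $r^n\ge\epsilon$. The resulting set $\mathcal V$ of pairs $(p,q)$ thus satisfies
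$$\operatorname{vol}\mathcal V\ge(cn)^{-n}\epsilon^{M+1}.\tag{4}$$

*2) Packing.* For $(p,q)\in\mathcal V$, the polynomial $f$ in (2) has $|f|=|1+\sqrt\epsilon E|$, so $f\in\mathcal F_n(\epsilon)$. For two pairs with differences $\Delta p$ and $\Delta q$,
$$p_1\bar q_1-p_2\bar q_2=\Delta p+\overline{\Delta q}+(\bar q_1-1)\Delta p+(p_2-1)\overline{\Delta q}.$$
The first two terms are orthogonal, and $|q_1-1|,|p_2-1|\le1/4$. Hence $\|f_1-f_2\|\ge\frac12\|(\Delta p,\Delta q)\|$.

Consider the pairs in $\mathcal V$ whose codeword lies within $\delta$ of a given one. Their volume is at most $(c\delta^2/n)^n$. It is also at most $(c/n)^n\delta^{2k}\epsilon^{n-k}$. Indeed, $p$ lies in a ball of radius $2\delta$ in $\mathbb C^k$. For fixed $p$, the map from $q$ to the coefficients $1,\dots,n-k$ of $pq$ is affine and unit triangular, and these coefficients lie in a ball of radius $\sqrt\epsilon$.

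By (4), a maximal $\delta$-separated set of codewords has size at least
$$c^{-n}\epsilon\,\max\{\delta^{-2n}\epsilon^M,\ \delta^{-2k}\epsilon^{n\psi(k/n)}\}.$$
Take $k=\lfloor\theta^\star n\rfloor$ with $\lambda=\log\delta^{-2}$. Use the first term if $\lambda\ge L$, and the second term with (1) otherwise. ∎

## Appendix B: Proof of the Upper Bound in Proposition 1

We may assume that $L$ exceeds a large absolute constant, since otherwise the volume bound $\overline H\le\log\delta^{-2}+c$ suffices. We also take $n$ large in terms of $L$.

*1) Reduction to all-pass functions.* For a finite multiset $X\subset\mathbb C$, put
$$B_X(z)=\prod_{a\in X\cap\mathbb D}\frac{z-a}{1-\bar az}.$$
Let $\mathcal U_n(\epsilon)=\{z^n+w:\ w\in\mathcal P_{n-1},\ \|w\|^2\le\epsilon\}$. Let $\mathcal B_n(\epsilon)$ consist of the functions $\gamma B_S$, where $|\gamma|=1$ and $S$ is a sub-multiset of the zeros of some $u\in\mathcal U_n(\epsilon)$ having all its zeros in $\mathbb D$.

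**Lemma 3.** *With $\epsilon_1=cL\epsilon$, every $f\in\mathcal F_n(\epsilon)$ lies within $\sqrt{\epsilon_1}$ of $\mathcal B_n(\epsilon_1/4)$.*

*Proof.* Let $\chi(t)=t-1-\log t$, so that $\chi(\max\{t,\epsilon\})\le4L(t-1)^2$ for $t\ge0$. By Jensen's formula, the mean of $\log|f+\sqrt\epsilon e^{j\vartheta}|^2$ over $\vartheta$ is $\log\max\{|f|^2,\epsilon\}$. Hence some $f_1=f+\sqrt\epsilon e^{j\vartheta}$ has $\int_{\mathbb T}\chi(|f_1|^2)\le5L\epsilon$. After an arbitrarily small perturbation, $f_1$ has degree $n$ and no zeros on $\mathbb T$, and the integral is at most $6L\epsilon$.

Let $S$ be the zeros of $f_1$ in $\mathbb D$. Reflect the other zeros into $\mathbb D$, and let $u=z^n+w$ have the resulting $n$ zeros. Then
$$f_1=\gamma\mu B_S\prod_{u(a)=0}(1-\bar az),\qquad |\gamma|=1,\quad\mu>0,$$
and the product is at distance $\|w\|$ from $1$. Moreover $\int_{\mathbb T}\chi(|f_1|^2)=\chi(\mu^2)+\mu^2\|w\|^2$. So both $|\mu-1|$ and $\|w\|$ are at most $c\sqrt{L\epsilon}$. ∎

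*2) Covering by an expectation.* Let $u$ be uniform on $\mathcal U_n(\epsilon)$. Almost surely its zeros are simple and avoid $\mathbb T$. Jensen's formula gives
$$\prod_{u(a)=0}\max\{1,|a|^2\}\le\|u\|^2\le1+\epsilon.\tag{5}$$
Put $\kappa(a,b)=n^{-1}\sum_{l=0}^{n-1}(a\bar b)^l$. For a set $X$ of zeros of $u$, define
$$D(X)=\det[\kappa(a,b)]_{a,b\in X},\qquad W(X)=D(X)\prod_{a\in X}\frac{n^2\epsilon}{|u'(a)|^2},\qquad \omega(X)=\prod_{a\in X}\frac1{(1+n\big||a|-1\big|)^2}.$$
Sums over $T$ or $R$ below run over all sets of zeros of $u$. Counting separated points by Lelong's inequality, as we do next, is an idea of Gromov [14].

**Lemma 4.** *For $\epsilon\le\delta^2\le1$, the number of balls of radius $c\delta$ needed to cover $\mathcal B_n(\epsilon/4)$ is at most*
$$c^n\delta^{-1}\,\mathbb E\sum_T\delta^{-2|T|}D(T)W(T).$$

*Proof.* Fixing $s=|S|$ and quantizing $\gamma$ costs a factor $cn/\delta$. On $\mathbb T$ we have $B_S=z^se^{j\phi}$, where
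$$\phi=-2\operatorname{Im}\sum_{l\ge1}\sigma_l\bar z^{\,l},\qquad\sigma_l=\frac1l\sum_{a\in S}a^l.$$
The angular derivative satisfies $s+\phi'=\sum_{a\in S}P_a$, so $\|\phi'\|_1\le2n$. Convolve $\phi$ with a Jackson kernel of degree $n'=\lceil n/\epsilon\rceil$. This changes $\phi$ by at most $c\epsilon$ in $L^1$, and hence changes $e^{j\phi}$ by at most $c\sqrt\epsilon$ in $L^2$. The Fourier coefficients of the kernel are bounded by $1$. It therefore suffices to cover the vectors $\boldsymbol\sigma=(\sigma_l)_{l\le n'}$ at scale $\delta$.

For monic $p,q$ of degrees $n-s,s$, let $S$ be the zeros of $q$, and put
$$\Phi(p,q)=\big((pq-z^n)/\sqrt\epsilon,\ \boldsymbol\sigma/\delta\big).$$
This is a proper polynomial map. Among the pairs arising from $\mathcal B_n(\epsilon/4)$, take a maximal family with $1$-separated images. The open balls of radius $1/2$ about these images are disjoint, and $pq\in\mathcal U_n(\epsilon)$ on their preimages. Apply (3) to each ball and change variables to $u=pq$. The size of the family is then at most
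$$4^n\,\mathbb E\sum_{|S|=s}\det\big(\mathbf I+\epsilon\delta^{-2}\mathbf J_S^H\mathbf J_S\big),\tag{6}$$
where, with $\mathbf v_m(a)=(1,a,\dots,a^{m-1})^T$,
$$\mathbf J_S=\frac{\partial\boldsymbol\sigma}{\partial u}=-\sum_{a\in S}\frac{\mathbf v_{n'}(a)\mathbf v_n(a)^T}{u'(a)}.$$

At the zeros of $u$ we have $\mathbf v_{n'}(a)=\mathbf Q\mathbf v_n(a)$, where the rows of $\mathbf Q=[\mathbf I;\mathbf Q_0]$ are the remainders $z^l\bmod u$. All singular values of $\mathbf Q$ are at least $1$. The product of their squares is $\det(\mathbf I+\mathbf Q_0\mathbf Q_0^H)$, the Gram determinant of the polynomials $z^l-(z^l\bmod u)$ for $n\le l<n'$. These are related to the polynomials $z^{l-n}u$ by a unit triangular matrix. Hadamard's inequality thus bounds the determinant by $\|u\|^{2(n'-n)}\le e^n$. Every exterior power of $\mathbf Q$ therefore has squared norm at most $e^n$.

Now $\|\bigwedge_{a\in T}\mathbf v_n(a)\|^2=n^{|T|}D(T)$. Expanding the exterior power and using the Cauchy–Schwarz inequality gives
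$$\|\wedge^k\mathbf J_S\|_F^2\le(2e)^n\sum_{|T|=k}\frac{n^{2k}D(T)^2}{\prod_{a\in T}|u'(a)|^2}.$$
Substitute this into (6), using $\det(\mathbf I+t\mathbf J^H\mathbf J)=\sum_kt^k\|\wedge^k\mathbf J\|_F^2$. ∎

*3) Bounding the expectation.*

**Lemma 5.** $\mathbb E\sum_RW(R)\,\omega(R)\le c^n$.

*Proof.* This is a Kac–Rice estimate. The uniform density is at most $e^n$ times the density under which $w$ has independent $\mathcal{CN}(0,\epsilon/n)$ coefficients. By (5), the zeros of $u\in\mathcal U_n(\epsilon)$ lie in $|a|<2$. For a set $X=\{a_1,\dots,a_m\}$ of distinct points, the Gaussian vector $(u(a_i))_i$ has density at most $(\pi\epsilon)^{-m}/D(X)$. Linearizing $u$ at its zeros gives
$$m!\sum_{|R|=m}\frac{D(R)\omega(R)}{\prod_{a\in R}|u'(a)|^2}\le\liminf_{t\to0}\frac1{(\pi t^2)^m}\int_{\max|a_i|<2}D(X)\omega(X)\,\mathbf 1\{\max_i|u(a_i)|\le t\}\,da .$$
Each factor of $\omega$ has area integral at most $c/n$. Fatou's lemma gives $\mathbb E\sum_{|R|=m}W(R)\omega(R)\le e^n(cn)^m/m!$, and we sum over $m$. ∎

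The next, deterministic, inequality is the main step of the converse.

**Lemma 6.** *Let $u\in\mathcal U_n(\epsilon)$ have simple zeros, none on $\mathbb T$. Every set $T$ of $k$ zeros has a subset $R$ with*
$$D(T)W(T)\le L^{cn}e^{-nL\psi(k/n)}\,W(R)\,\omega(R).$$

*Proof.* See Appendix C. ∎

*4) Conclusion.* Apply Lemmas 4–6 with $\epsilon_1$ in place of $\epsilon$ and $\delta_1=\max\{\delta,\sqrt{\epsilon_1}\}$ in place of $\delta$. Put $L_1=\log(1/\epsilon_1)=L-O(\log L)$. There are $2^n$ sets $T$, so (1) and Lemma 3 show that $\mathcal F_n(\epsilon)$ is covered by
$$\delta_1^{-1}L^{cn}\exp\big(n\Gamma(\log\delta_1^{-2},L_1)\big)$$
balls of radius $c\delta_1$. Within $\mathcal P_n$, each is covered by $(c\delta_1/\delta)^{2n+2}$ balls of radius $\delta$. Since $\Gamma(\cdot,L_1)$ has slope $1$ beyond $L_1$, we obtain $\overline H(\delta,\epsilon)\le\Gamma(\log\delta^{-2},L_1)+c\log L$. The Lipschitz property of $\Gamma$ completes the proof. ∎

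## Appendix C: Proof of Lemma 6

For $a,b\in\mathbb D$ and finite $X\subset\mathbb D$, put
$$d_a=1-|a|^2,\quad [a,b]=\Big|\frac{a-b}{1-\bar ab}\Big|,\quad g(a,b)=-\log[a,b],\quad G(X)=\sum_{a,b\in X,\ a\ne b}g(a,b).$$
Here $[a,b]$ is the pseudo-hyperbolic metric, $g$ is the Green function of $\mathbb D$, and the sum is over ordered pairs. Cauchy's determinant formula reads
$$\det\Big[\frac1{1-a\bar b}\Big]_{a,b\in X}=\frac{e^{-G(X)}}{\prod_{a\in X}d_a}.\tag{7}$$

For a set $X$ of zeros, let $\kappa_X$ be the Schur complement of $\kappa$ with respect to $X$. Thus $D(X\cup Y)=D(X)\det[\kappa_X]_Y$ for $Y$ disjoint from $X$. The function $n\kappa_X$ is the reproducing kernel of $\{h\in\mathcal P_{n-1}:h|_X=0\}$. This space is contained in $B_XH^2$, where $H^2$ is the Hardy space. Hence, as positive semidefinite kernels on $\mathbb D$,
$$n\kappa_X(a,b)\preceq\frac{B_X(a)\overline{B_X(b)}}{1-a\bar b}.\tag{8}$$

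We first bound $D(T)W(T)/W(R)$ by two Green energies (Steps 1–4), and then bound these energies from below (Steps 5–6).

*1) Location of the zeros.* Let $T_0=\{a\in T:|a|\le1-1/n\}$ and $G_0=G(T_0)$. The Hadamard–Fischer inequality, together with (5), (7) and (8), gives
$$D(T)\le2^ne^{-G_0}.\tag{9}$$
Jensen's formula on the circle of radius $r=1-3/n$ gives $\sum_a\log^+(|a|/r)\le\frac12\log(1+r^{-2n}\epsilon)\le c\epsilon$. So at most $cn\epsilon$ zeros have $|a|>1-2/n$.

Next, $2g(a,b)\ge1-[a,b]^2=d_ad_b/|1-\bar ab|^2$. Expanding in power series and using the Cauchy–Schwarz inequality, we get for every integer $m\ge1$
$$2G_0+n\ge\sum_{l,l'\ge0}\Big|\sum_{a\in T_0}d_aa^l\bar a^{l'}\Big|^2\ge\sum_{l<m}\Big(\sum_{a\in T_0}d_a|a|^{2l}\Big)^2\ge\frac1m\Big(\sum_{a\in T_0}(1-|a|^{2m})\Big)^2 .$$
For $1\le t\le n$, the choice $m=\lceil n/t\rceil$ yields
$$\#\{a\in T_0:n(1-|a|)\ge t\}\le cn\sqrt{(1+G_0/n)/t}.\tag{10}$$
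Integrate (10) against $dt/t$ over $t\ge1+G_0/n$, and use (5) for the zeros outside $\mathbb D$. This gives
$$1/\omega(T)\le c^n(1+G_0/n)^{2n}.$$

If $G_0\ge nL$, the lemma follows with $R=T$, because $\psi\le1$ and $e^{-x}(1+x)^2$ decreases for $x\ge1$. From now on assume $G_0\le nL$. Then $\omega(R)\ge L^{-cn}$ for every $R\subset T$.

*2) Regular zeros.* Let $T_1$ consist of those $a\in T$ for which $2\le n(1-|a|)\le L^3$ and at most $L^3$ points of $T$ lie within distance $1/n$ of $a$. If $n(1-|a|)\ge2$, each such neighbor $b$ belongs to $T_0$ and has $g(a,b)\ge\log2$. Step 1 therefore gives $|T\setminus T_1|\le cn/L$.

Let $\varphi\ge0$ be subharmonic in $\mathbb D$ and continuous on $\overline{\mathbb D}$. The discs of radius $1/(2n)$ about the points of $T_1$ overlap at most $L^3$ times, and they lie in an annulus of width $2L^3/n$. The sub-mean-value inequality and the monotonicity of circular means give
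$$\sum_{a\in T_1}\ \max_{|z-a|\le1/(4n)}\varphi(z)\le cnL^6\int_{\mathbb T}\varphi.$$
So all but $n/L$ points $a\in T_1$ satisfy
$$\varphi(z)\le cL^7\int_{\mathbb T}\varphi\qquad\text{for }|z-a|\le\frac1{4n}.\tag{11}$$

*3) Choice of $R$.* Let $R$ maximize $W$ among the subsets of $T$. Removing or adding one point shows that
$$|u'(a)|^2\le n^2\epsilon\,\kappa_{R\setminus a}(a,a)\ \ (a\in R),\qquad |u'(a)|^2\ge n^2\epsilon\,\kappa_R(a,a)\ \ (a\in T\setminus R).\tag{12}$$
Put $R'=R\cap T_1$ and $\xi=(zu'-nu)/(n\sqrt\epsilon)$. Then $\|\xi\|\le1$. By (8) and (12), $|\xi(a)|\le|B_{R'\setminus a}(a)|$ for $a\in R'$. The residue of $\xi/B_{R'}$ at such a point is therefore $\beta_ad_a$ with $|\beta_a|\le1$. It follows that
$$h_0=\frac\xi{B_{R'}}-\sum_{a\in R'}\frac{\beta_ad_a^2}{(z-a)(1-\bar az)}$$
is holomorphic on $\overline{\mathbb D}$. The function $\varphi_1=|h_0|+\sum_{a\in R'}d_a^2/|1-\bar az|^2$ is subharmonic, and $\int_{\mathbb T}\varphi_1\le1+2\sum_{R'}d_a\le cL^3$. For $0<\eta\le1$, it satisfies
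$$|\xi(z)|\le\eta^{-1}\varphi_1(z)|B_{R'}(z)|\quad\text{whenever }[z,b]\ge\eta\text{ for all }b\in R'.\tag{13}$$

Let $Z$ be the set of all zeros of $u$ in $\mathbb D$, and write $u=B_ZV$. Then $V$ is a polynomial without zeros in $\overline{\mathbb D}$, and $|V|=|u|$ on $\mathbb T$. Put $\varphi_2=\big|\log|V|\big|$. Since $\int_{\mathbb T}\log|u|\ge0$, we have $\int_{\mathbb T}\varphi_2\le2\int_{\mathbb T}\log^+|u|\le2\sqrt\epsilon$. Finally, let $\varphi_3$ be the harmonic extension of $|u|^2$ from $\mathbb T$.

Let $T_2$ consist of the points of $T_1$ that satisfy (11) for all three functions. Then $|T\setminus T_2|\le cn/L$, and within distance $1/(4n)$ of $T_2$,
$$\varphi_1\le cL^{10},\qquad|V|\ge1/e,\qquad\varphi_3\le cL^7.\tag{14}$$

*4) Reduction to energies.* Let $Y=T_2\setminus R$. For $a\in Y$, the function $h=B_RV/(1-\bar az)$ belongs to $\mathcal P_{n-1}$ and vanishes on $R$. It has $\|h\|^2=\varphi_3(a)/d_a$ and $|h(a)|=|B_R(a)V(a)|/d_a$. By the extremal property of reproducing kernels and (14),
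$$n\kappa_R(a,a)\ge\frac{|h(a)|^2}{\|h\|^2}\ge L^{-c}\frac{|B_R(a)|^2}{d_a}.$$
Using (12) and the Hadamard–Fischer inequality, and then (7) and (8), we obtain
$$\frac{W(T)}{W(R)}\le\frac{\det[\kappa_R]_{T\setminus R}}{\prod_{T\setminus R}\kappa_R(a,a)}\le\frac{\det[\kappa_R]_Y}{\prod_Y\kappa_R(a,a)}\le L^{cn}e^{-G(Y)}.$$
In view of (9) and $G_0\ge G(T_2)$, it remains to prove
$$G(T_2)+G(Y)\ge nL\psi(k/n)-cn\log L.\tag{15}$$

*5) The zeros outside $R'$ create a large potential.* Put $Z'=Z\setminus R'$ and $x=L^{-6}$. We claim that, for some $\tau=L/2-c\log L$,
$$-\log|B_{Z'}(z)|\ge\tau\qquad\text{whenever }a\in T_2\text{ and }[z,a]=x.\tag{16}$$
The proof combines the logarithmic derivative argument of the Mason–Stothers theorem [15] with Beurling's circular projection [16, Ch. III].

Fix $a\in T_2$. Call $t\in(0,L^{-4}]$ *good* if the circle $[z,a]=t$ passes through no zero of $u$ and $|t-[a,b]|\ge L^{-11}$ for all $b\in R'$. In general, $[z,a]\le t\le1/2$ implies $|z-a|\le2td_a$. So these circles lie within $1/(4n)$ of $a$, and at most $L^3$ points of $R'$ exclude any radii. The radii in $(0,L^{-4}]$ that are not good thus have measure at most $2L^{-8}$.

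A good circle encloses the zero $a$ but not the origin. By the argument principle, it contains a point $z_t$ at which $|u'/u-n/z|\ge4n$. Since $|z_t|\ge1/2$, this gives $|u(z_t)|\le\sqrt\epsilon\,|\xi(z_t)|$. Now $u=B_{Z'}B_{R'}V$, so (13) and (14) yield
$$|B_{Z'}(z_t)|\le cL^{21}\sqrt\epsilon .\tag{17}$$

Let $\mu$ be the harmonic measure of $\mathbb D\setminus[0,1)$ at $-x$, restricted to the slit. The square root map shows that its mass is $1-\frac4\pi\arctan\sqrt x$. Comparison with $\mathbb C\setminus[0,\infty)$ shows that its density is at most $\sqrt x/(\pi\sqrt t\,(t+x))$. Hence the good radii have $\mu$-measure at least $1-c/L$.

Let $[z,a]=x$, $b\in\mathbb D$ and $\beta=[a,b]$. Moving $a$ to the origin by a disc automorphism shows that $[z,b]\le[-x,\beta]$ and $[z_t,b]\ge[t,\beta]$. Since $g(\cdot,\beta)$ is nonnegative and superharmonic,
$$g(z,b)\ge g(-x,\beta)\ge\int_{\rm good}g(t,\beta)\,d\mu(t)\ge\int_{\rm good}g(z_t,b)\,d\mu(t).$$
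Summing over $b\in Z'$ and using (17) proves (16).

*6) Energy estimate.* Let $X\subset T_2$. Let $\sigma$ be the sum, over $a\in X$, of the harmonic measures at $a$ of the circles $[z,a]=x$. Each summand has Green potential $\min\{g(\cdot,a),\log(1/x)\}$. The Green energy of $\sigma$ is therefore at most $G(X)+6n\log L$.

The function $\min\{-\log|B_{Z'}|,\tau\}$ is the Green potential of a positive measure of mass $|Z'|$, whose energy is at most $\tau|Z'|$. By (16), the mutual energy of this measure and $\sigma$ is $\tau|X|$. Also $|Z'|\le n_1:=n-|R|+cn/L$. The Cauchy–Schwarz inequality for Green energies gives
$$G(X)\ge\frac{\tau|X|^2}{n_1}-6n\log L.\tag{18}$$

Put $M=\sqrt{k^2+(n-k)^2}$, $b_1=k/M$ and $b_2=1-(n-k)/M$. Then $b_1,b_2\in[0,1]$ and $b_1^2+b_2^2=2b_2$. We have $|T_2|\ge k-cn/L$ and $|Y|\ge k-|R|-cn/L$. Completing squares gives
$$\begin{aligned}\frac{|T_2|^2+|Y|^2}{2n_1}&\ge b_1|T_2|+b_2|Y|-b_2n_1\\&\ge b_1k-b_2(n-k)-\frac{cn}L=n\psi(k/n)-\frac{cn}L .\end{aligned}$$
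Applying (18) to $T_2$ and to $Y$ now proves (15). ∎

## Appendix D: Proof of Proposition 2

*1) Covering.* Put $\delta^2=1/(\rho L)=L^2e^{-\Lambda}$. Let $\epsilon_1$ be given by Lemma 3 applied to $3\epsilon$. Since $\epsilon_1\le\delta^2$, it suffices to cover $\mathcal B_n(\epsilon_1)$ at scale $c\delta$. Set
$$L'=\log(1/\epsilon_1)-L^{3/4},\qquad r=e^{-L'/(2n)},\qquad\eta=e^{-L^{3/4}/2}.$$

For $u\in\mathcal U_n(\epsilon_1)$, write $u(rz)/r^n=z^n+w$, so that $\|w\|\le\eta$. Let $\nu=\sum P_{a/r}$, summed over the zeros of $u$ with $|a|<r$. The other zeros have $P_{a/r}\le0$. Hence, almost everywhere on $\mathbb T$,
$$\nu\ge\sum_{u(a)=0}P_{a/r}=n+2\operatorname{Re}\frac{zw'-nw}{z^n+w}.$$
Treating $|w|\le1/2$ and $|w|>1/2$ separately gives $(n-\nu)^+\le4|zw'-nw|+2n|w|$. Therefore
$$\int_{\mathbb T}(\nu-n)^++\#\{a:u(a)=0,\ |a|\ge r\}=\int_{\mathbb T}(n-\nu)^+\le6n\eta .$$

The phase of $\gamma B_S$ has derivative $\sum_{a\in S}P_a$, and $P_a=P_r*P_{a/r}$ for $|a|<r$. We may thus write this derivative as $P_r*\nu_1+\nu_2$, where $0\le\nu_1\le n$, $\nu_2\ge0$ and $\int_{\mathbb T}\nu_2\le6n\eta$. We cover the two resulting unimodular factors on $[0,2\pi)$ separately, absorbing constant phases into the second.

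The phase of the second factor is monotone, with total increase at most $cn\eta$. It lies within $c\delta^2$ in $L^1$ of a step function on $\lceil n\eta/\delta^2\rceil$ equal intervals. This factor is therefore covered by $(c/\delta)^{\lceil n\eta/\delta^2\rceil}$ balls of radius $c\delta$, which contributes $o(1/L)$ to $\overline H$.

The phase of the first factor is a linear function plus a real periodic function of mean zero. The slope lies in $[0,n]$ and is quantized with $cn/\delta$ levels. The Fourier coefficients $(y_l)_{l\ge1}$ of the periodic part lie in the ellipsoid $\sum_l|y_l|^2/s_l^2\le1$, where $s_l=nr^l/l$. We estimate its entropy as Kolmogorov and Tikhomirov did for analytic classes [17]. Discard the coordinates with $s_l<\delta$ and compare volumes in the others. This gives a $2\delta$-cover of size at most $\prod_{s_l\ge\delta}(3s_l/\delta)^2$. Its logarithm, divided by $n$, is at most
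$$\int_0^\infty\log^+\frac{9e^{-L't}}{t^2\delta^2}\,dt\le\frac1{L'}\int_0^\infty(\Lambda+\log9-y-2\log y)^+dy\le\frac{\Lambda^2/2+c\Lambda}{L'}.$$
Since $L'\sim L$ and $\Lambda\to\infty$, the first bound follows.

*2) Construction.* Now put $\delta^2=8\Lambda^2/(\rho L)$ and
$$J=\lceil L/\Lambda^2\rceil,\qquad K=\lfloor n\Lambda/L\rfloor,\qquad m=n-JK.$$
Define $r$ by $2^Jr^m=\sqrt\epsilon/8$. Then $m=(1-o(1))n$, $\ 2n\log(1/r)=(1+o(1))L$, and $J\delta^2\le c$.

Let $A\in\mathcal P_K$ satisfy $A(0)=0$ and $\|A\|_\infty\le1/4$, and put $a(z)=A(rz)$. Lemma 2, applied to the samples of $16A$ as in Appendix A, shows that these polynomials $a$ fill a volume of at least
$$(cK)^{-K}r^{K(K+1)}.\tag{19}$$

Put $p=(1+a)^J$ and $(1+A)^{-J}=\sum_lb_lz^l$. Following Babenko [18], let
$$q=\sum_{l<m}b_l(r^l-r^{2m-l})z^l .$$
On $\mathbb T$ we have $1/p-q=r^mz^m\,P_r*\big(z^{-m}(1+A)^{-J}\big)$. Hence $|pq-1|\le(5/3)^Jr^m\le\sqrt\epsilon/8$. The polynomial $f_a=z^mp\bar q$ therefore belongs to $\mathcal F_n(\epsilon/4)$, and
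$$|f_a-z^me^{j\phi_a}|\le\sqrt\epsilon/8,\qquad\phi_a=2J\arg(1+a).$$

*3) Packing.* Fix $a_0$. We bound the volume of the set of $a$ with $\|f_a-f_{a_0}\|\le\delta$, taking phase wrapping into account. For such $a$, put $\Delta=\phi_a-\phi_{a_0}$. Then $\|e^{j\Delta}-1\|\le2\delta$ and $|\Delta|\le cJ$, and Bernstein's inequality gives $|\Delta'|\le cJK$. Since
$$(\Delta-\sin\Delta)'=\tfrac12|e^{j\Delta}-1|^2\Delta',$$
the total variation of $\Delta-\sin\Delta$ is at most $cJK\delta^2\le cK$.

Take a grid of $4K$ equally spaced points on $\mathbb T$, and record the integers nearest to $\Delta/(2\pi)$ on it. The first is at most $cJ$ in modulus, and their absolute increments sum to at most $cK$. So there are at most $Jc^K$ integer patterns. For each $a$, the grid mean of $|e^{j\Delta}-1|^2$ is at most $8\delta^2$ for at least half of the rotations of the grid.

Suppose $a_1$ and $a_2$ satisfy this bound on the same grid and have the same pattern. Then the root mean square of $\phi_{a_1}-\phi_{a_2}$ on the grid is at most $c\delta$. On the other hand,
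$$\big|\log(1+a_1)-\log(1+a_2)-(a_1-a_2)\big|\le\tfrac13|a_1-a_2|.$$
By the discrete Parseval identity, that root mean square is therefore at least $2J(1/\sqrt2-1/3)\|a_1-a_2\|$. Hence $\|a_1-a_2\|\le c\delta/J$.

Averaging over the rotations bounds the volume in question by $2J\big(c\delta^2/(J^2K)\big)^K$. Dividing (19) by this quantity, and using $J^2/\delta^2\ge e^\Lambda/(8\Lambda^6)$, we obtain
$$\underline H(\delta,\epsilon/4)\ge\frac\Lambda L\Big(\Lambda-c\log\Lambda-(1+o(1))\frac\Lambda2\Big)=(1-o(1))\frac{\Lambda^2}{2L}.\qquad∎$$
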